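# Local well-posedness of the Zakharov–Kuznetsov equation in $H^s(\mathbb R^2)$, $s>\frac12$, by Cauchy–Schwarz

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Grünrock–Herr and Molinet–Pilod that the two-dimensional Zakharov–Kuznetsov equation is locally well-posed in $H^s(\mathbb R^2)$ for all $s>\frac12$. The key bilinear estimate has two cases. Each takes one application of the Cauchy–Schwarz inequality and one substitution in a one-dimensional integral.

## 1. Introduction

Consider the Cauchy problem

$$
\partial_tu+\partial_x^3u+\partial_x\partial_y^2u=\partial_x(u^2),\qquad u(0)=\phi\in H^s(\mathbb R^2). \tag{1}
$$

Write $p=(\tau,\xi,\eta)$ for the variable dual to $(t,x,y)$, and put $\zeta=(\xi,\eta)$ and $\langle\cdot\rangle=(1+|\cdot|^2)^{1/2}$. For an equation whose linear part has symbol $i\sigma(p)$, Bourgain's space $X^{s,b}$ [2] is defined by the norm

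$$
\|u\|_{s,b}=\|\langle\zeta\rangle^s\langle\sigma\rangle^b\,\widehat u\|_{L^2(\mathbb R^3)} .
$$

For (1) we have $\sigma=\tau-\xi^3-\xi\eta^2$. Let $X_T^{s,b}$ be the space of restrictions to $|t|\le T$, normed by the infimum over all extensions. If $b>\frac12$, the Sobolev embedding in $t$ gives $X^{s,b}_T\subset C([-T,T];H^s)$. Solutions are understood in the sense of distributions and may be complex-valued.

**Theorem 1.** *Let $s>\frac12$, and let $b>\frac12$ be sufficiently close to $\frac12$.*

1. *For every $R>0$ there is $T>0$ such that (1) has a solution $u\in X_T^{s,b}\subset C([-T,T];H^s)$ whenever $\|\phi\|_{H^s}<R$. On this ball the map $\phi\mapsto u\in X^{s,b}_T$ is Lipschitz and analytic.*
2. *For every $T>0$ and $\phi\in H^s$ there is at most one solution in $X_T^{s,b}$. It is real-valued if $\phi$ is.*

### Previous results

Faminskii [3] proved well-posedness in $H^1$, and Linares and Pastor [9] proved local well-posedness for $s>\frac34$. Theorem 1 was obtained independently by Grünrock and Herr [5] and by Molinet and Pilod [10]. Theirs are the simplest earlier proofs that I know.

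- The proof in [5] uses two families of Strichartz estimates and their interpolants, a bilinear estimate for free solutions, the transfer principle, and the resonance identity. It has four frequency regions, the last of which is split into three according to the largest modulation.
- The proof in [10] uses dyadic decompositions in frequency and modulation, five types of interaction, linear and bilinear Strichartz estimates, and a restriction theorem of Carbery, Kenig and Ziesler.

The best known range is $s>-\frac14$, due to Kinoshita [8]. It is optimal for Picard iteration up to the endpoint. Its proof is much longer and rests on the nonlinear Loomis–Whitney inequality.

### What is new

The contribution of this note is the proof of the bilinear estimate in Section 3. It uses no Strichartz, smoothing, maximal function or restriction estimate. It also needs no dyadic decomposition, interpolation, transfer principle, or lower bound on the resonance function.

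After symmetrization, the nonlinearity is $\partial_x(v^2)+\partial_y(v^2)$. We estimate the two terms separately, and each needs only the dispersion in its own direction. In the region where the two inputs have nearly the same frequency in that direction, we apply Cauchy–Schwarz with an input frequency fixed instead of the output frequency. This one step replaces three of the four regions of [5], and with them every use of Strichartz estimates.

The following ingredients are known.

- The symmetrization is from [5]; see also [1].
- The Cauchy–Schwarz method is that of Kenig, Ponce and Vega [7]; see also Tao [13, Lemma 3.9].
- Our region $A$ corresponds to the first region of [5].
- The observation that some two of three interacting waves are transversal was used, together with dyadic decompositions, by Schippa [11, §2], [12, §3] and by Herr and Kinoshita [6, §3].
- Section 4 is the standard iteration argument (compare [4]). It is written out so that the proof depends on none of the cited papers.

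## 2. Set-up

**Symmetrization.** Let $\mu=4^{-1/3}$ and set

$$
u(t,x,y)=\mu^{-1}v\big(t,\mu(x+\sqrt3\,y),\mu(x-\sqrt3\,y)\big).
$$

Then $\partial_x$ becomes $\mu(\partial_x+\partial_y)$ and $\partial_y$ becomes $\sqrt3\mu(\partial_x-\partial_y)$. Since

$$
(\alpha+\beta)\big[(\alpha+\beta)^2+3(\alpha-\beta)^2\big]=4(\alpha^3+\beta^3),
$$

equation (1) turns into

$$
Lv=Q(v,v),\qquad L=\partial_t+\partial_x^3+\partial_y^3,\qquad Q(v,w)=(\partial_x+\partial_y)(vw). \tag{2}
$$

This invertible linear substitution preserves $H^s$ and maps the spaces $X^{s,b}$ of (1) onto those of (2), with equivalent norms. It therefore suffices to prove Theorem 1 for (2). From now on,

$$
\sigma=\tau-\xi^3-\eta^3 .
$$

**Parameters.** Given $s>\frac12$, fix $\varepsilon\in(0,\frac12)$ with $s\ge\frac12+3\varepsilon$, and fix any $b\in(\frac12,\frac12+\varepsilon)$. Put

$$
a=\tfrac12-\varepsilon,\qquad \theta=1-a-b>0 .
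$$

Implicit constants depend only on these parameters.

## 3. The bilinear estimate

**Proposition 2.** $\ \|Q(v,w)\|_{s,-a}\lesssim\|v\|_{s,b}\|w\|_{s,b}$ *for all $v,w\in X^{s,b}$.*

*Proof.* By the symmetry $x\leftrightarrow y$, it suffices to estimate $\partial_x(vw)$. Let $p_0=p_1+p_2$, where $p_j=(\tau_j,\xi_j,\eta_j)$, and write $\zeta_j=(\xi_j,\eta_j)$ and $\sigma_j=\sigma(p_j)$. We have

$$
\frac{\langle\zeta_0\rangle^s}{\langle\zeta_1\rangle^s\langle\zeta_2\rangle^s}\lesssim\frac1{\langle\zeta_1\rangle^s}+\frac1{\langle\zeta_2\rangle^s}.
$$

By duality and the symmetry $1\leftrightarrow2$, it is thus enough to prove, for nonnegative $f_0,f_1,f_2\in L^2(\mathbb R^3)$, that

$$
\iint m\,f_0(p_0)f_1(p_1)f_2(p_2)\,dp_1dp_2\lesssim\prod_{j=0}^2\|f_j\|_2,
\qquad
m=\frac{|\xi_0|}{\langle\zeta_2\rangle^s\langle\sigma_0\rangle^a\langle\sigma_1\rangle^b\langle\sigma_2\rangle^b}. \tag{3}
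$$

Split the domain of integration into

$$
A=\{3|\xi_1-\xi_2|\ge|\xi_0|\},\qquad B=\{3|\xi_1-\xi_2|<|\xi_0|\}.
$$

Apply Cauchy–Schwarz to $(mf_0)\cdot(f_1f_2)$ on $A$, and to $(mf_1)\cdot(f_0f_2)$ on $B$. Since $dp_1dp_2=dp_0dp_2$, the left side of (3) is at most $(M_A^{1/2}+M_B^{1/2})\prod_j\|f_j\|_2$, where

$$
M_A=\sup_{p_0}\int \mathbf 1_A\,m^2\,dp_2,\qquad M_B=\sup_{p_1}\int \mathbf 1_B\,m^2\,dp_2 .
$$

We show that both are finite. In both integrals we use $\sigma_2$ as a variable in place of $\tau_2$, so that $dp_2=d\xi_2\,d\sigma_2\,d\eta_2$, and we integrate first in $\xi_2$. The letter $c$ denotes quantities that do not depend on $\xi_2$.

**Region $A$.** Fix $p_0$. We may assume $\xi_0\neq0$, since otherwise $m=0$. For fixed $\sigma_2$ and $\eta_2$,

$$
\sigma_1=c-\xi_2^3-(\xi_0-\xi_2)^3
$$

is a quadratic polynomial in $\xi_2$, so it takes each value at most twice. On $A$,

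$$
\Big|\frac{d\sigma_1}{d\xi_2}\Big|=3|\xi_0||\xi_1-\xi_2|\ge\xi_0^2 .
$$

The substitution $\xi_2\mapsto\sigma_1$ therefore absorbs the numerator $\xi_0^2$ of $m^2$. Using $\langle\sigma_0\rangle\ge1$ and $\langle\zeta_2\rangle\ge\langle\eta_2\rangle$, we get

$$
M_A\le2\int\frac{d\sigma_1}{\langle\sigma_1\rangle^{2b}}\int\frac{d\sigma_2}{\langle\sigma_2\rangle^{2b}}\int\frac{d\eta_2}{\langle\eta_2\rangle^{2s}}<\infty .
$$

**Region $B$.** Fix $p_1$ and put $N=|\xi_1|$. On $B$, both $\xi_1/\xi_0$ and $\xi_2/\xi_0$ lie in $(\frac13,\frac23)$. Hence we may assume $N>0$, and on $B$ we have $|\xi_2|>N/2$ and $|\xi_0|<3N$. For fixed $\sigma_2$ and $\eta_2$,

$$
\sigma_0=c+\xi_2^3-(\xi_1+\xi_2)^3
$$

is again a quadratic polynomial in $\xi_2$. On $B$,

$$
\Big|\frac{d\sigma_0}{d\xi_2}\Big|=3(\xi_0^2-\xi_2^2)\ge\xi_0^2,
\qquad |\sigma_0-c|\le|\xi_0|^3\le27N^3 .
$$

The substitution $\xi_2\mapsto\sigma_0$ gives, uniformly in $c$,

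$$
\int \mathbf 1_B\,\frac{\xi_0^2\,d\xi_2}{\langle\sigma_0\rangle^{2a}}
\le2\int_{|\sigma_0-c|\le27N^3}\frac{d\sigma_0}{|\sigma_0|^{1-2\varepsilon}}
\le2\int_{|\sigma_0|\le27N^3}\frac{d\sigma_0}{|\sigma_0|^{1-2\varepsilon}}
\lesssim N^{6\varepsilon}.
$$

On $B$ we also have $\langle\zeta_2\rangle^{2s}\ge\langle\zeta_2\rangle^{1+6\varepsilon}\gtrsim(N+|\eta_2|)^{1+6\varepsilon}$. Using $\langle\sigma_1\rangle\ge1$, we conclude that

$$
M_B\lesssim\sup_{N>0}\ N^{6\varepsilon}\int\frac{d\sigma_2}{\langle\sigma_2\rangle^{2b}}\int\frac{d\eta_2}{(N+|\eta_2|)^{1+6\varepsilon}}<\infty ,
$$

because the last integral equals $N^{-6\varepsilon}/(3\varepsilon)$. ∎

**Remarks.** (i) The term $\eta^3$ in $\sigma$ entered only through the constants $c$. The estimate for $\partial_x(vw)$ therefore holds, with the same constant, for $\sigma=\tau-\xi^3-q(\eta)$ with any real measurable $q$, including $q=0$.

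(ii) The bilinear estimate in [5] has modulation exponent $-\frac13$ on the left, which for $s<1$ is stronger than our $-\frac12+\varepsilon$. Theorem 1 needs only some exponent greater than $-\frac12$.

## 4. The iteration

Let $U(t)=e^{-t(\partial_x^3+\partial_y^3)}$. The map $v\mapsto U(-t)v(t)$ identifies $X^{s,\beta}$ with $H^\beta(\mathbb R;H^s)$ for every $\beta$, and it turns $L$ into $\partial_t$. Fix $\psi\in C_c^\infty(-2,2)$ with $\psi=1$ on $[-1,1]$.

**Lemma 3.** *For $0<T\le1$ there is a linear map $K_T:X^{s,-a}\to X^{s,b}$, of norm $\lesssim T^\theta$, such that $(K_TF)(0)=0$ and $LK_TF=F$ for $|t|<T$.*

*Proof.* By the identification above, we may work with $H^s$-valued functions of $t$ and replace $L$ by $\partial_t$. Write $F=F_1+F_2$, where $F_1$ has time frequencies $|\tau|\le1/T$ and $F_2$ has time frequencies $|\tau|>1/T$. Define

$$
g(t)=\psi(t/T)\int_0^tF_1(t')\,dt',\qquad \widehat h(\tau)=\frac{\widehat{F_2}(\tau)}{i\tau},\qquad K_TF=g+h-\psi(t)h(0).
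$$

Then $K_TF$ vanishes at $t=0$, and its derivative equals $F$ on $(-T,T)$.

For $|\tau|>1/T$ we have $\langle\tau\rangle^b/|\tau|\lesssim T^\theta\langle\tau\rangle^{-a}$. Since $b>\frac12$, it follows that

$$
\|h-\psi\, h(0)\|_{H^b_t}\lesssim\|h\|_{H^b_t}\lesssim T^\theta\|F\|_{H^{-a}_t}.
$$

By Cauchy–Schwarz, $\|\int_0^tF_1\|_{H^s}\le|t|^{1/2}\|F_1\|_{L^2_t}$. Hence $\|g\|_{L^2_t}\lesssim T\|F_1\|_{L^2_t}$ and $\|g\|_{H^1_t}\lesssim\|F_1\|_{L^2_t}$. Hölder's inequality in $\tau$ now gives

$$
\|g\|_{H^b_t}\le\|g\|_{L^2_t}^{1-b}\|g\|_{H^1_t}^{b}\lesssim T^{1-b}\|F_1\|_{L^2_t}\lesssim T^{1-b-a}\|F\|_{H^{-a}_t}.\qquad∎
$$

**Proof of Theorem 1.** By the identification above, Proposition 2 and Lemma 3, there is a constant $C$ such that, for $0<T\le1$,

$$
\|\psi(t)U(t)\phi\|_{s,b}\le C\|\phi\|_{H^s},\qquad
\|K_TQ(v,w)\|_{s,b}\le CT^\theta\|v\|_{s,b}\|w\|_{s,b}. \tag{4}
$$

*Existence.* Choose $T\in(0,1]$ with $8C^2RT^\theta\le1$, and let $\|\phi\|_{H^s}<R$. Consider the map

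$$
v\mapsto\psi(t)U(t)\phi+K_TQ(v,v).
$$

By (4) and the identity $Q(v,v)-Q(w,w)=Q(v+w,v-w)$, it sends the ball $\{\|v\|_{s,b}\le2CR\}$ into itself and has Lipschitz constant at most $\frac12$ there. Its fixed point solves (2) for $|t|<T$ and equals $\phi$ at $t=0$.

*Dependence on the data.* The fixed points $v,\tilde v$ for data $\phi,\tilde\phi$ satisfy

$$
\|v-\tilde v\|_{s,b}\le C\|\phi-\tilde\phi\|_{H^s}+\tfrac12\|v-\tilde v\|_{s,b},
$$

so the solution map is Lipschitz. The Picard iterates starting from $0$ are continuous polynomials in $\phi$, and they converge uniformly on the complex ball $\|\phi\|_{H^s}<R$. Their limit is therefore analytic.

*Uniqueness.* Let $T>0$ be arbitrary. Suppose that $v,w\in X^{s,b}$ solve (2) for $|t|<T$ with the same data, and put $z=v-w$. Let $0<\delta\le\min(1,T)$, and let $\tilde z\in X^{s,b}$ be any function equal to $z$ for $|t|\le\delta$.

The difference $d=z-K_\delta Q(v+w,\tilde z)$ satisfies $d(0)=0$ and $Ld=0$ for $|t|<\delta$. Thus $U(-t)d(t)$ is constant on this interval, and so $d=0$ there. Applying (4) and taking the infimum over $\tilde z$, we obtain

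$$
\|z\|_{X^{s,b}_\delta}\le C\delta^\theta\|v+w\|_{s,b}\,\|z\|_{X^{s,b}_\delta}.
$$

For small $\delta$ this forces $z=0$ on $[-\delta,\delta]$.

The equation and the norms are invariant under time translation, so the same argument applies at any time at which $z$ vanishes. The set $\{t\in(-T,T):z(t)=0\}$ is therefore open. It is closed by continuity and contains $0$, so it is all of $(-T,T)$.

Finally, $X^{s,b}$ is invariant under complex conjugation because $\sigma$ is odd. If $\phi$ is real, then $\bar v$ is also a solution, and uniqueness gives $v=\bar v$. ∎

Since $b$ may be taken arbitrarily close to $\frac12$, uniqueness holds in $\bigcup_{b>1/2}X_T^{s,b}$.
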